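# A SHORT PROOF OF THE MAIN THEOREM OF THE COMPLEX WKB METHOD IN THE ADIABATIC CASE

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Fedotov and Klopp showed that, on a bounded canonical domain, an adiabatically perturbed periodic Schrödinger equation has a consistent basis of solutions with WKB asymptotics. We prove this theorem without difference equations or singular integrals. A Fourier expansion in the fast variable gives a system of ordinary differential equations in the slow one. Along a canonical curve, all the exponentials of this system have monotone modulus, and one Neumann series solves it.

RÉSUMÉ. Nous redémontrons le théorème de Fedotov et Klopp sur les solutions WKB dans un domaine canonique borné, sans équation aux différences ni intégrale singulière. Un développement de Fourier en la variable rapide conduit à un système différentiel que l'on résout par une série de Neumann.

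*Mathematics Subject Classification.* 34E05, 34E20, 34M60.

## 1. INTRODUCTION AND STATEMENT OF THE MAIN RESULT

This paper concerns the equations

$$-f''(u)+\bigl(V(u)+W(\varphi+\varepsilon u)\bigr)f(u)=Ef(u),\qquad u\in\mathbb R,\tag{1.1}$$

in which

- $V$ is real, locally integrable and 1-periodic,
- $W$ is entire,
- $E$ is fixed, $\varphi$ is a complex parameter, and $\varepsilon>0$ is small.

In [6], Fedotov and Klopp found the asymptotics of a monodromy matrix for an almost periodic family of this form. Their computation rests on an existence result, the main theorem of their complex WKB method. It is Theorem 1.1 of [6], and its precise formulation is Theorem 3.1 there. Our purpose is to give it an elementary proof.

We take $W$ non-constant. For constant $W$, the leading terms in (1.7) below are exact solutions.

### 1.1. Objects of the complex WKB method

We first recall the notions of [6] needed for the statement.

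1.1.1. Two solutions $f_\pm(u,\varphi)$ of (1.1) form a *consistent basis* if their Wronskian $w(f_+,f_-)=f_+'f_--f_-'f_+$ is a non-zero constant independent of $\varphi$, and if

$$f_\pm(u+1,\varphi)=f_\pm(u,\varphi+\varepsilon)\tag{1.2}$$

whenever both sides are defined.

1.1.2. Freezing the slow variable $\xi=\varphi+\varepsilon u$ in (1.1) gives the periodic equation

$$-\psi''+V\psi=\mathcal E\psi,\qquad \mathcal E=E-W(\xi).\tag{1.3}$$

Its Floquet multipliers are $e^{\pm ik(\mathcal E)}$, where $\cos k(\mathcal E)$, half the trace of the period matrix, is a non-constant entire function. The *complex momentum* is $\kappa(\xi)=k(E-W(\xi))$.

The zeros of the entire function $F=\sin^2\kappa$ will be called *turning points*. They include all the branching points of $\kappa$. We call a domain *regular* if it is simply connected and contains no turning point. Every germ of $\kappa$ in a regular domain continues analytically to the whole of it.

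1.1.3. Fix $\zeta_1,\zeta_2\in\mathbb C$ with imaginary parts $y_1<y_2$. A *vertical curve* joining them has the form $\gamma(y)=x(y)+iy$, with $x$ real and piecewise $C^1$ on $[y_1,y_2]$. It is *canonical* for a branch $\kappa$ if $\operatorname{Im}\int\kappa\,d\xi$ increases and $\operatorname{Im}\int(\kappa-\pi)\,d\xi$ decreases along it. We require this only in the weak sense:

$$0\le \operatorname{Im}\bigl(\kappa(\gamma(y))\,\gamma'(y)\bigr)\le\pi .\tag{1.4}$$

Let $K$ be a bounded simply connected domain carrying an analytic branch $\kappa$. It is *canonical* if it is a union of canonical curves from $\zeta_1$ to $\zeta_2$, with these two ends removed. The *strictly canonical* domains of [6] are those for which, in addition, $x'$ is uniformly bounded and (1.4) holds with a uniform margin.

Where $\kappa$ is real, (1.4) says that $0\le\kappa\le\pi$. Since $\kappa$ is an open map,

$$\kappa(K)\subset\Pi:=\mathbb C\setminus\bigl((-\infty,0]\cup[\pi,\infty)\bigr).\tag{1.5}$$

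So $K$ is regular. Moreover, $\kappa$ has a limit at each end of a canonical curve, because $\cos\kappa$ does. If this limit is real, it lies in $[0,\pi]$, and in $(0,\pi)$ in the strictly canonical case. Thus the ends of a strictly canonical domain are not turning points.

1.1.4. On a small disc in $K$ where $k'=k'(E-W(\xi))\ne0$, take two independent Bloch solutions $\psi_\pm=e^{\pm i\kappa u}p_\pm(u,\xi)$ of (1.3), with $p_\pm$ analytic in $\xi$ and 1-periodic in $u$. Write a dot for $\partial_\xi$, and $\langle\cdot\rangle$ for the mean over a period in $u$. Up to constant factors, the *canonical Bloch solutions* are

$$\Psi_\pm=\sqrt{k'}\,\exp\Bigl(\int^\xi\omega_\pm\,d\xi\Bigr)\psi_\pm,\qquad \omega_\pm=-\frac{\langle \dot p_\pm\, p_\mp\rangle}{\langle p_+p_-\rangle}.\tag{1.6}$$

We shall see in section 2 that they are well defined and continue analytically to $K$.

### 1.2. The main theorem

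Let $\theta$ be a primitive of $\kappa$ on $K$. We prove

**Theorem 1.1.** *Let $K$ be a bounded canonical domain, let $\mathcal C\subset K$ be compact, and let $U>0$. For all sufficiently small $\varepsilon>0$, equation (1.1) has a consistent basis $f_\pm(u,\varphi)$, defined for $u\in\mathbb R$ and for $\varphi$ in a fixed neighborhood of $\mathcal C$, such that*

- *$f_\pm(u,\varphi)$ are analytic in $\varphi$ for every $u$;*
- *uniformly in $|u|\le U$ and $\varphi\in\mathcal C$,*

$$f_\pm(u,\varphi)=e^{\pm i\theta(\varphi)/\varepsilon}\bigl(\Psi_\pm(u,\varphi)+O(\varepsilon)\bigr);\tag{1.7}$$

- *(1.7) can be differentiated once in $u$, with the same uniform error.*

In [6, Theorem 3.1], $K$ is bounded and strictly canonical, $\mathcal C$ is $K$ minus a neighborhood of its boundary, and the error is $o(1)$. That theorem is therefore contained in Theorem 1.1. We do not return to its applications in [6].

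### 1.3. Earlier work

1.3.1. In [6] (see also [7]), one first solves (1.1) for each $\varphi$. Condition (1.2) then becomes a matrix difference equation, whose coefficients have to be expanded in $\varepsilon$. In the spirit of [3], this equation is turned into a singular integral equation with a cotangent kernel on one canonical curve, and solved in a weighted Hölder space. The solution must then be continued off the curve, analyzed at its ends, and compared with the solutions coming from other curves.

The closest later results are those of Fedotov and Shchetka [9, 10] on scalar and matrix difference equations. The error in [10, Theorem 2.2] is of first order, as in (1.7). The canonical domain is assumed there to be horizontally connected, with ends that are not turning points. These proofs too invert a difference operator along one curve and then extend the asymptotics. The subject is surveyed in [5].

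1.3.2. Here, (1.2) is built into the ansatz, so that no difference equation arises. The only integral operators are indefinite integrals with kernels of modulus at most one, and the solutions are obtained at once on a neighborhood of the whole of $\mathcal C$.

The ingredients have known origins. The two-scale ansatz is the one Buslaev [2] used for asymptotic solutions on the real line. Improving a diagonalization by one order, and then integrating each component from the end dictated by its exponential, is classical for finite systems; see Levinson [11] and Fedoryuk [4]. Integrating Fourier modes from the top or the bottom of a complex domain, with the sum of their supremum norms as a norm, is a standard device in the study of separatrix splitting; see [1]. Our contribution is the observation that (1.4) is exactly the monotonicity needed for all the Fourier modes of (1.1) at once.

1.3.3. Section 2 characterizes the canonical Bloch solutions, and section 3 proves the theorem. Section 4 disposes of two geometric degeneracies that the definition in 1.1.3 permits. It is not needed for domains of the kind considered in [10].

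## 2. PERIODIC SCHRÖDINGER OPERATORS

In this section, $\Omega$ is a regular domain with a fixed branch $\kappa$.

### 2.1. The periodic factor

Put

$$A(u,\xi)=\begin{pmatrix}0&1\\ V(u)+W(\xi)-E&0\end{pmatrix},\qquad \sigma=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad N=\begin{pmatrix}0&0\\1&0\end{pmatrix}.$$

Let $\psi_\pm=e^{\pm i\kappa u}p_\pm$ be independent Bloch solutions, analytic in $\xi$ on an open subset of $\Omega$, and let $w=w(\psi_+,\psi_-)$. Define two matrices, 1-periodic in $u$, by

$$\begin{pmatrix}\psi_+&\psi_-\\ \psi_+'&\psi_-'\end{pmatrix}=P\,e^{i\kappa u\sigma},\qquad B=P^{-1}\dot P .$$

Then

$$\partial_uP=AP-i\kappa P\sigma,\qquad \det P=-w.\tag{2.1}$$

Differentiation in $\xi$ gives

$$\partial_uB-i\kappa[\sigma,B]=\dot W\,\bigl(P^{-1}NP+ik'\sigma\bigr).\tag{2.2}$$

By (2.1) and (2.2), $\partial_uB$ is absolutely continuous in $u$, and $\partial_u^2B$ is bounded in $L^1(0,1)$, locally uniformly in $\xi$. So, also locally uniformly in $\xi$,

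$$\langle Be^{-2\pi inu}\rangle=O(n^{-2}),\qquad |n|\to\infty .\tag{2.3}$$

### 2.2. Canonical Bloch solutions

All that we need about (1.6) is contained in

**Lemma 2.1.** *The solutions $\Psi_\pm$ continue analytically to $\Omega$, and their Wronskian is a non-zero constant $w_0$. The corresponding matrix $B$ satisfies*

$$\langle B_{11}\rangle=\langle B_{22}\rangle=0.\tag{2.4}$$

*Proof.* Start with any pair $\psi_\pm$ as above. The first row of $P$ is $(p_+,p_-)$, and the second column of $P^{-1}$ is $(p_-,-p_+)^T/w$. As $\dot W\not\equiv0$, the mean of the $(1,1)$ entry of (2.2) gives the classical identity

$$\langle p_+p_-\rangle=-ik'w.\tag{2.5}$$

In particular, (1.6) makes sense where $k'\neq0$.

Next, multiply (2.2) by $B$ and take the trace. The left side becomes $\frac12\partial_u\operatorname{tr}B^2$, which has mean zero. Since $\operatorname{tr}(BP^{-1}NP)=(\dot PP^{-1})_{12}$, we obtain

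$$\langle\dot p_+p_--p_+\dot p_-\rangle=-ik'w\,\langle B_{11}-B_{22}\rangle.\tag{2.6}$$

Now take $\psi_\pm=\Psi_\pm$ on a disc where (1.6) defines them. By (1.6), their periodic components satisfy

$$\langle\dot p_+p_-\rangle=\langle p_+\dot p_-\rangle=\tfrac12\langle p_+p_-\rangle\,\partial_\xi\log k'.$$

The first equality and (2.6) give $\langle B_{11}\rangle=\langle B_{22}\rangle$. Adding the two means shows that $\langle p_+p_-\rangle/k'$ is constant. By (2.5), $w$ is constant, so $\operatorname{tr}B=\dot w/w=0$. This proves (2.4) on the disc.

It remains to continue $\Psi_\pm$. In $\Omega$ the multipliers $e^{\pm i\kappa}$ are distinct. So near any point the period matrix has an analytic eigenbasis, which yields a pair $\psi_\pm$. Multiplying the $j$-th column of $P$ by a non-vanishing function $c_j(\xi)$ adds $\dot c_j/c_j$ to $B_{jj}$. Hence, near any point of $\Omega$, a pair satisfying (2.4) exists and is unique up to constant factors. Such a pair therefore continues along every path in $\Omega$, and the monodromy theorem completes the proof. $\square$

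## 3. PROOF OF THE MAIN THEOREM

We first enclose $\mathcal C$ between two canonical curves. We then pass to the variables $(u,\xi)$, solve the resulting equation mode by mode, and return to (1.1).

### 3.1. Lenses

On a regular domain $\Omega$ with a branch $\kappa$ and its primitive $\theta$, set

$$s(\xi)=\operatorname{Im}\theta(\xi),\qquad t(\xi)=\operatorname{Im}\bigl(\pi\xi-\theta(\xi)\bigr).$$

A rectifiable path is *monotone* if $s$ and $t$ are non-decreasing along it. For vertical curves, this is (1.4). A compact set $X\subset\Omega$ is a *lens* if $\partial X$ is covered by two monotone paths in $X$ with a common origin $a_1$ and a common end $a_2$.

**Lemma 3.1.** *There are a regular domain $\Omega\supset K$ and a lens $X\subset\Omega$, for the continuation of the given branch $\kappa$, whose interior $X^\circ$ contains $\mathcal C$.*

*Proof.* Let $\widehat K$ be the union of the horizontal segments with both ends in $K$. It is a domain whose horizontal sections are intervals, so it is simply connected. It contains no turning point. This is (1.5) when $K$ is horizontally connected, that is, when $\widehat K=K$, and it is Lemma 4.1 in general.

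For each $\zeta_j$ that is not a turning point, add to $\widehat K$ a small open rectangle centered at $\zeta_j$. Take its height much smaller than its width, so that the horizontal sections remain intervals. This gives a regular domain $\Omega$.

A point $p\in\mathcal C$ lies strictly between canonical curves through $p-\delta$ and $p+\delta$, for small $\delta>0$. By compactness, finitely many canonical curves serve all the points of $\mathcal C$. Let $\gamma_l$ and $\gamma_r$ be their left and right envelopes. These are Lipschitz graphs over $[y_1,y_2]$ satisfying (1.4) almost everywhere. Let $X_0$ be the closed region between them. Then $\mathcal C\subset X_0^\circ$ and $X_0\subset\widehat K\cup\{\zeta_1,\zeta_2\}$.

If neither $\zeta_j$ is a turning point, as for every strictly canonical domain, take $X=X_0$. Otherwise, cut off the tips of $X_0$ that are turning points, by Lemma 4.2. $\square$

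From now on, $\Omega$ and $X$ are fixed, and $L$ bounds the lengths of the two monotone paths. The matrices $P$ and $B$ are those of the canonical Bloch solutions.

### 3.2. The two-scale equation

We look for a matrix $G(u,\xi)$, 1-periodic in $u$, such that

$$(\partial_u+\varepsilon\partial_\xi)G=AG.\tag{3.1}$$

Put $G=PHe^{i\theta\sigma/\varepsilon}$ and $\mathcal LH=\partial_uH-i\kappa[\sigma,H]$. By (2.1), equation (3.1) becomes

$$(\mathcal L+\varepsilon\partial_\xi)H=-\varepsilon BH.\tag{3.2}$$

For $\nu=(j,m,n)\in\{1,2\}^2\times\mathbb Z$, write $H_\nu=\langle H_{jm}e^{-2\pi inu}\rangle$. The operator $\mathcal L$ acts diagonally on these coefficients:

$$(\mathcal LH)_\nu=i\lambda_\nu H_\nu,\qquad \lambda_\nu=2\pi n-2d\kappa,\qquad d=m-j\in\{-1,0,1\}.$$

### 3.3. The functional space and the integral operator

3.3.1. Let $\mathcal A$ be the closure in $C(X)$ of the functions analytic in $\Omega$. Its elements are analytic in $X^\circ$. Let $\mathcal W$ be the space of matrices $H(u,\xi)$, 1-periodic in $u$, with all $H_\nu\in\mathcal A$ and

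$$\|H\|=\sum_\nu\sup_X|H_\nu|<\infty.$$

This is a Banach algebra, with $\|H\widetilde H\|\le\|H\|\,\|\widetilde H\|$, and its norm dominates the supremum norm.

3.3.2. The function $\Lambda_\nu=2\pi n\xi-2d\theta$ is a primitive of $\lambda_\nu$, and

$$\operatorname{Im}\Lambda_\nu=2(n-d)\,s+2n\,t .\tag{3.3}$$

The integers $n-d$ and $n$ differ by at most one, so they never have opposite signs. Hence *every* $\operatorname{Im}\Lambda_\nu$ is monotone along a monotone path.

Set $a_\nu=a_2$ if both integers are non-negative, and $a_\nu=a_1$ otherwise. For $h$ analytic in $\Omega$, define

$$(T_\nu h)(\xi)=\int_{a_\nu}^{\xi}e^{i(\Lambda_\nu(\eta)-\Lambda_\nu(\xi))/\varepsilon}\,h(\eta)\,d\eta .$$

As $\Omega$ is simply connected, the integral does not depend on the path and is analytic in $\Omega$. It satisfies

$$(\varepsilon\partial_\xi+i\lambda_\nu)\,T_\nu h=\varepsilon h.\tag{3.4}$$

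**Lemma 3.2.** *For all $\nu$ and all $\varepsilon>0$, one has $\sup_X|T_\nu h|\le L\sup_X|h|$.*

*Proof.* By the maximum principle, it is enough to consider $\xi\in\partial X$. Such a point lies on one of the two monotone paths, and we integrate along that path. By (3.3) and the choice of $a_\nu$, we have $\operatorname{Im}\Lambda_\nu(\eta)\ge\operatorname{Im}\Lambda_\nu(\xi)$ for $\eta$ between $a_\nu$ and $\xi$. So the exponential has modulus at most one. $\square$

Thus $T_\nu$ extends by continuity to $\mathcal A$, and (3.4) remains true in $X^\circ$. The formula $(TH)_\nu=T_\nu H_\nu$ defines an operator on $\mathcal W$ with

$$\|T\|\le L.\tag{3.5}$$

### 3.4. Solution of the two-scale equation

We prove

**Proposition 3.1.** *For small $\varepsilon$, equation (3.2) has a $C^1$ solution $H$ on $\mathbb R\times X^\circ$ which is 1-periodic in $u$, analytic in $\xi$, and uniformly equal to $I+O(\varepsilon)$.*

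*Proof.* We first gain a power of $\varepsilon$ on the right of (3.2). For the two indices $\nu=(j,j,0)$ we have $\lambda_\nu=0$, but also $B_\nu=0$ by (2.4). For these, put $Q_\nu=0$.

For all the other indices, $|\lambda_\nu|\ge c(1+|n|)$ on each compact subset of $\Omega$, with some $c>0$, because $\kappa\notin\pi\mathbb Z$. For these, put $Q_\nu=iB_\nu/\lambda_\nu$.

By (2.3) and the Cauchy estimates, $Q_\nu$ and $\dot Q_\nu$ are $O(|n|^{-3})$, locally uniformly in $\Omega$. So the matrix $Q$ with these coefficients is $C^1$ and satisfies $\mathcal LQ=-B$. The matrices $B$, $Q$ and $\dot Q$ belong to $\mathcal W$ and do not depend on $\varepsilon$.

Substitute $H=(I+\varepsilon Q)Z$. Since $\mathcal L+\varepsilon\partial_\xi$ obeys the Leibniz rule, (3.2) turns into

$$(\mathcal L+\varepsilon\partial_\xi)Z=\varepsilon^2RZ,\qquad R=-(I+\varepsilon Q)^{-1}(BQ+\dot Q),\tag{3.6}$$

and $\|R\|$ is bounded for small $\varepsilon$. By (3.5), the equation

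$$Z=I+\varepsilon\,T(RZ)$$

is solved in $\mathcal W$ by its Neumann series as soon as $\varepsilon L\|R\|<1$, and $\|Z-I\|=O(\varepsilon)$. By (3.4), and since $\mathcal LI=0$,

$$\varepsilon\dot Z_\nu+i\lambda_\nu Z_\nu=\varepsilon^2(RZ)_\nu\qquad\text{in }X^\circ.\tag{3.7}$$

The Cauchy estimates show that $\sum|\dot Z_\nu|$ converges locally uniformly in $X^\circ$. By (3.7), so does $\sum|nZ_\nu|$. Hence $Z$ is $C^1$, its Fourier series can be differentiated term by term, and (3.7) is (3.6). $\square$

### 3.5. The consistent basis

We now complete the proof of Theorem 1.1. Let $G=PHe^{i\theta\sigma/\varepsilon}$, with $H$ given by Proposition 3.1. Fix a neighborhood $\mathcal N$ of $\mathcal C$ that is relatively compact in $K\cap X^\circ$. We may assume that $U\ge1$.

3.5.1. For $\varphi\in X^\circ$, let $Y(u,\varphi)$, $u\in\mathbb R$, solve the Cauchy problem

$$\partial_uY=A(u,\varphi+\varepsilon u)\,Y,\qquad Y(0,\varphi)=G(0,\varphi).\tag{3.8}$$

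The matrix $Y$ is analytic in $\varphi$. Its first row consists of two solutions $f_+,f_-$ of (1.1), and its second row of their derivatives.

Let $\varphi\in\mathcal N$ and let $\varepsilon$ be small. Then $u\mapsto G(u,\varphi+\varepsilon u)$ is defined and absolutely continuous on $[-U,U]$. By (3.1), it satisfies (3.8) at every Lebesgue point of $V$. Therefore

$$Y(u,\varphi)=G(u,\varphi+\varepsilon u),\qquad |u|\le U.\tag{3.9}$$

Since $G$ is periodic in $u$, this gives $Y(1,\varphi)=Y(0,\varphi+\varepsilon)$. The matrices $Y(u+1,\varphi)$ and $Y(u,\varphi+\varepsilon)$ solve the same differential equation, so they coincide for all $u\in\mathbb R$. This is (1.2).

3.5.2. Uniformly in $|u|\le U$ and $\varphi\in\mathcal N$,

$$P(u,\varphi+\varepsilon u)=P(u,\varphi)+O(\varepsilon),\qquad \frac{\theta(\varphi+\varepsilon u)}{\varepsilon}=\frac{\theta(\varphi)}{\varepsilon}+\kappa(\varphi)u+O(\varepsilon).$$

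Together with (3.9) and $H=I+O(\varepsilon)$, this yields

$$Y(u,\varphi)=\bigl(P(u,\varphi)\,e^{i\kappa(\varphi)u\sigma}+O(\varepsilon)\bigr)\,e^{i\theta(\varphi)\sigma/\varepsilon}.$$

The first row of this formula is (1.7), and the second is its derivative in $u$.

3.5.3. Finally, we normalize the Wronskian as in [6, 3.11.4]. We have

$$w(f_+,f_-)=-\det G(0,\varphi)=w_0\,g(\varphi),\qquad g(\varphi)=\det H(0,\varphi)=1+O(\varepsilon).$$

The function $g$ is analytic in $X^\circ$, and $g(\varphi+\varepsilon)=g(\varphi)$ for $\varphi\in\mathcal N$ by (1.2). Replacing $f_+$ by $f_+/g$ preserves all the properties obtained so far and makes the Wronskian equal to $w_0$. Theorem 1.1 is proved. $\square$

## 4. DEGENERATE CANONICAL DOMAINS

Here we prove the two facts quoted in Lemma 3.1. The first is needed only if $K$ is not horizontally connected, and the second only if one of its ends is a turning point. Neither involves $\varepsilon$.

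We use two symmetries of (1.4). Replacing $\kappa$ by $\pi-\kappa$ exchanges $s$ and $t$. Replacing $\kappa(\xi)$ by $\kappa(-\xi)$ exchanges top with bottom and left with right.

### 4.1. The region between two canonical curves

One has

**Lemma 4.1.** *The domain $\widehat K$ contains no turning point.*

*Proof.* A point of $\widehat K\setminus K$ lies in a Jordan domain $D$ bounded by two arcs of canonical curves of $K$. Denote the left arc by $\gamma_l$, the right one by $\gamma_r$, and their lower and upper common ends by $c_1$ and $c_2$. We count the zeros of $F=\sin^2\kappa$ in $D$.

Let $\chi(\kappa)$ be the continuous branch of $\arg\sin\kappa$ on $\Pi$ that vanishes on $(0,\pi)$. Then

$$\chi(\pi-\kappa)=\chi(\kappa),\qquad\text{and}\qquad \chi(\kappa-\pi)=\chi(\kappa)+\pi\quad\text{if }\operatorname{Im}\kappa>0.\tag{4.1}$$

The second identity follows from $\sin\kappa=\frac i2e^{-i\kappa}(1-e^{2i\kappa})$. By (1.5), $2\chi(\kappa)$ is a continuous argument of $F$ along each open arc.

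Near $c_j$, choose a continuous branch of $\arg F$ on $\overline D\setminus\{c_j\}$. Let $[\,\cdot\,]$ denote the value on $\gamma_r$ minus the value on $\gamma_l$ at the same height. Near $c_j$,

$$J_j=\frac1{2\pi}\,[\,2\chi(\kappa)-\arg F\,]$$

is a constant integer. Apply the argument principle to $D$ with its two tips cut off horizontally. It shows that $F$ has $J_2-J_1$ zeros in $D$. We prove that $J_2\le0$. By symmetry $J_1\ge0$, and the lemma follows.

*Case 1: $\kappa$ is not real on $\overline D\setminus\{c_2\}$ near $c_2$.* This condition does not depend on the branch, and it holds if $\cos\kappa(c_2)\notin[-1,1]$. Choose there a branch $\hat\kappa$ with $\operatorname{Im}\hat\kappa>0$. On each arc, either $\kappa$ or $\pi-\kappa$ equals $\hat\kappa-\pi m$, with an integer $m=m_l$ or $m_r$. By (4.1), $J_2=m_r-m_l$. By (1.4), $\operatorname{Im}(\hat\kappa\gamma')$ lies between $\pi m$ and $\pi(m+1)$.

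The horizontal integral

$$S(y)=\operatorname{Im}\int_{\gamma_l(y)}^{\gamma_r(y)}\hat\kappa\,d\xi$$

is positive, tends to zero at $c_2$, and satisfies $S'=[\operatorname{Im}(\hat\kappa\gamma')]\ge\pi(J_2-1)$. Hence $J_2\le0$.

*Case 2: $\cos\kappa(c_2)\in(-1,1)$.* On both arcs $\kappa$ tends to a point of $(0,\pi)$, so $\chi(\kappa)\to0$. Also $[\arg F]\to0$. Hence $J_2=0$.

*Case 3: $F$ has a zero of order $q\ge1$ at $c_2$.* On each arc $\kappa$ tends to $0$ or $\pi$. Replacing it on that arc by $\pi-\kappa$ if necessary, we assume that it tends to $0$. Then $\chi(\kappa)=\arg\kappa+o(1)$, with the principal argument. By (1.4), the angle $\beta=\arg\kappa+\arg\gamma'$ satisfies $0\le\beta\le\pi$.

Let $\alpha=\lim[\arg\gamma']\ge0$ be the angle of $D$ at $c_2$. Then $[\arg F]\to q\alpha$, so

$$\pi J_2=[\beta]-(1+q/2)\,\alpha+o(1).$$

Suppose that $J_2\ge1$. Then $\alpha=0$ and $\beta\to0$ on $\gamma_l$. So, along $\gamma_l$, $\arg\kappa$ has a limit in $(-\pi,0)$. Continue $\kappa$ from $\gamma_l$ across $D$ near $c_2$. As $\kappa^2\sim F$ and $\alpha=0$, its argument has the same limit throughout $\overline D$. We are thus in Case 1, which contradicts $J_2\ge1$. $\square$

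### 4.2. Ends at turning points

We return to the sets $\Omega$ and $X_0$, and the sides $\gamma_l,\gamma_r$, constructed in the proof of Lemma 3.1. We cut $X_0$ along level lines of $s$ or $t$, the "lines of Stokes type" of [8].

**Lemma 4.2.** *One obtains a lens in $\Omega$ by removing from $X_0$ arbitrarily small neighborhoods of those $\zeta_j$ that are turning points.*

*Proof.* By the two symmetries, it is enough to describe the cut near $\zeta_2$ when $\kappa\to0$ there.

The horizontal derivative of $s$ is $\operatorname{Im}\kappa$, which is bounded on $\widehat K$. So $s$ extends continuously to $X_0$, and it has the same limit $s(\zeta_2)$ along all the canonical curves of $K$. Thus $s\le s(\zeta_2)$ on $K$. By the maximum principle, this inequality is strict on $K$, and then on $X_0\setminus\{\zeta_2\}$. Consequently, $X_0\cap\{s\ge s_*\}$ shrinks to $\zeta_2$ as $s_*\uparrow s(\zeta_2)$.

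Choose $s_*$ close to $s(\zeta_2)$ and attained exactly once on each side. By monotonicity, this excludes only countably many values. Let $\Gamma=X_0\cap\{s=s_*\}$.

The level lines of $s$ in $\Omega$ are smooth, since $\kappa\ne0$, and none is closed, since $s$ is harmonic. So each component of $\Gamma$ is an arc, possibly reduced to a point, with its ends on $\partial X_0$. As $\Gamma$ meets each side once and separates $\zeta_1$ from $\zeta_2$ in $X_0$, it is a single arc from $\gamma_l$ to $\gamma_r$.

The function $\kappa^2=(\arcsin\sqrt F)^2$ is analytic at $\zeta_2$ and vanishes there to some order $q\ge1$. Hence

$$\frac{\dot\kappa}{\kappa}=\frac{q}{2(\xi-\zeta_2)}+O(1).$$

Since the sides are Lipschitz graphs, $|\xi-\zeta_2|\le C(y_2-\operatorname{Im}\xi)$ on $X_0$. So $\operatorname{Im}(\dot\kappa/\kappa)>0$ on $\Gamma$. Parametrize $\Gamma$ by $d\xi/d\tau=\overline\kappa$. Then

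$$\frac{d^2}{d\tau^2}\operatorname{Im}\xi=-|\kappa|^2\,\operatorname{Im}\frac{\dot\kappa}{\kappa}<0 .$$

Therefore $\Gamma$ has a unique highest point $a_2$, and $\operatorname{Im}\xi$ increases along $\Gamma$ from either end to $a_2$. On these two arcs $s$ is constant and $t=\pi\operatorname{Im}\xi-s$ increases, so they are monotone.

Now remove $\{s>s_*\}$ from $X_0$. Following each side up to $\Gamma$, and then $\Gamma$ up to $a_2$, gives two monotone paths that cover the new boundary. $\square$
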